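\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\tmax}{T_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\defs}{\coloneqq}
\newcommand{\pd}[1]{\|#1\|}

\title{Global classical solutions of an alarm-taxis model in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We study the alarm-taxis system
\[
\left\{\begin{aligned}
u_t&=d_1\Delta u+u(\lambda_1-\mu_1u-a_1v-a_2w),\\
v_t&=d_2\Delta v-\xi\nabla\cdot(v\nabla u)+v(\lambda_2-\mu_2v+b_1u-a_3w),\\
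w_t&=d_3\Delta w-\chi\nabla\cdot(w\nabla(uv))+w(\lambda_3-\mu_3w+b_2u+b_3v)
\end{aligned}\right.
\]
for a prey, a predator and a superpredator, under Neumann conditions in smooth bounded domains of any dimension $n\ge2$.

We first prove that a singularity can only form if $v$ becomes unbounded. Our main result is that this never happens if $d_1>d_2$: all solutions are then global and classical, and at positive times they obey bounds independent of the initial data. No condition is imposed on the size of the data, the taxis coefficients or the logistic coefficients.

The key is an $L^1$-$L^\infty$ estimate for Fokker--Planck equations whose drift is the gradient of a bounded subsolution of the heat equation. This drift is scaling critical and may be large. We control it by the mass which the superpredator removes from the predator. The linear estimate fails in general for $d_1\le d_2$.\\
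\textbf{Key words:} alarm-taxis, prey-taxis, intraguild predation, classical solution, critical drift\\
\textbf{Mathematics Subject Classification (MSC 2020):} 35K51, 35B45, 35B53, 35Q84, 92D40
\end{abstract}

\section{Introduction}

Many animals emit signals when they are attacked. According to the burglar alarm hypothesis, such a signal is useful because it summons an enemy of the attacker. Haskell and Bell \cite{HB} turned this hypothesis into a spatial model by adding a third trophic level to the prey-taxis systems of Kareiva and Odell \cite{KO}. For the densities $u$ of the prey, $v$ of the predator and $w$ of the superpredator, it reads
\begin{equation}\label{system}
\begin{cases}
u_t=d_1\Delta u+u(\lambda_1-\mu_1u-a_1v-a_2w)&\text{in }\Om\times(0,\infty),\\
v_t=d_2\Delta v-\xi\nabla\cdot(v\nabla u)+v(\lambda_2-\mu_2v+b_1u-a_3w)&\text{in }\Om\times(0,\infty),\\
w_t=d_3\Delta w-\chi\nabla\cdot(w\nabla\phi(u,v))+w(\lambda_3-\mu_3w+b_2u+b_3v)&\text{in }\Om\times(0,\infty),\\
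\partial_\nu u=\partial_\nu v=\partial_\nu w=0&\text{on }\partial\Om\times(0,\infty),\\
(u,v,w)(\cdot,0)=(u_0,v_0,w_0)&\text{in }\Om,
\end{cases}
\end{equation}
with the alarm signal $\phi(u,v)=uv$. Our arguments do not depend on the form of the signal, and we assume
\begin{equation}\label{params}
d_i,\lambda_i,\mu_i,a_i,b_i,\chi>0\quad(i=1,2,3),\qquad\xi\ge0,\qquad\phi\in C^\infty(\R^2).
\end{equation}
Throughout, $\Om\subset\R^n$, $n\ge2$, is a smooth bounded domain, and the initial data satisfy
\begin{equation}\label{init}
0\le u_0,v_0,w_0\in W^{1,\theta}(\Om)\quad\text{for some }\theta>n.
\end{equation}

In \eqref{system}, $w$ consumes $u$, the gradient of $u$ transports $v$, and the gradients of both transport $w$. This loop prevents one from estimating the components one after another. On intervals, solutions are nevertheless global and bounded \cite{HB}. For $\phi=uv$ in planar domains, the same holds if the term $uw$ is deleted or replaced by $\frac{uw}{u+w}$ \cite{JWW}, or if the damping of $w$ is superquadratic \cite{LW}. In higher dimensions, boundedness is known for sufficiently large logistic coefficients \cite{ZXX}. For the unmodified planar system, Fuest and Lankeit \cite{FL} obtained classical solutions if $\xi=0$ and generalized solutions if $\xi>0$. Boundedness in more than one dimension is pointed out as an open problem in \cite{JWW}.

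For $n\ge3$, even two-component systems with a consumed signal long required a small signal \cite{Tao} or strong damping \cite{LaWa}. Shi, Wang and Yang \cite{SWY1,SWY2} recently removed these restrictions for the undamped chemotaxis-consumption system. They use an entropy cancellation which is available because the signal is consumed by the species it attracts. We know of no such cancellation for \eqref{system}, where the drift of $v$ is shaped by a third species.

The principal part of \eqref{system} is invariant under $(u,v,w)\mapsto(u,v,r^2w)(rx,r^2t)$. The space-time $L^2$ bound for $w$ on which \cite{FL} builds is therefore critical for $n=2$ and supercritical for $n\ge3$. We work instead with sup norms of $u$ and $v$, which are critical in all dimensions. Our first result says that they suffice.

\begin{thm}\label{th:crit}
Assume \eqref{params} and \eqref{init}, and let $(u,v,w)$ be the maximal classical solution of \eqref{system}, with existence time $\tmax$. If $v$ is bounded in $\Om\times(0,\tmax)$, then $\tmax=\infty$ and the solution is bounded. This is always the case if $\xi=0$.
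\end{thm}

Our main result concerns the full model.

\begin{thm}\label{th:main}
Assume \eqref{params} and $d_1>d_2$. Then for all initial data satisfying \eqref{init}, the problem \eqref{system} has a unique global classical solution, and this solution is bounded. Moreover, for each $\tau>0$ there is $C>0$, independent of the initial data, such that
\[
u+v+w\le C\qquad\text{in }\Om\times[\tau,\infty).
\]
\end{thm}

The bound for $v$ behind Theorem~\ref{th:main} does not use the equation for $w$ at all. It follows from a linear estimate.

\begin{thm}\label{th:lin}
Let $d>1$, $\xi\in\R$ and $\sigma,M,T>0$. There is $C=C(\Om,d,\xi,\sigma,M,T)$ with the following property. If $U\in C^\infty(\Ombar\times[-T,T])$ and $0\le v\in C^\infty(\Ombar\times[0,T])$ satisfy $\partial_\nu U=\partial_\nu v=0$ on $\partial\Om$ and
\[
|U|\le M,\qquad F\defs d\Delta U-U_t\ge0,\qquad v_t\le\Delta v-\xi\nabla\cdot(v\nabla U)-\sigma Fv,
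\]
then $\|v(\cdot,T)\|_{L^\infty(\Om)}\le C\|v(\cdot,0)\|_{L^1(\Om)}$.
\end{thm}

The hypotheses bound $\nabla U$ in critical spaces of Kato and Morrey type. Existing results for such drifts require these norms to be small, at least on small scales, or restrict the divergence of the drift (see \cite{Zh,KS,Ki}). Here no smallness is available. The mechanism we use instead is that a drift strong enough to concentrate $v$ must be produced by $F$, and that $F$ then removes a definite fraction of $v$. Lemma~\ref{lm:key}, the central step of the paper, makes this precise.

The condition $d>1$ cannot be dropped from Theorem~\ref{th:lin} (Proposition~\ref{pr:sharp}). We do not decide whether \eqref{system} itself can blow up when $\xi>0$ and $d_1\le d_2$.

\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} contains local existence and estimates for the Neumann heat kernel. In Section~\ref{sec:w} we derive Theorem~\ref{th:crit} from a Liouville theorem. Section~\ref{sec:v} is independent of it up to the last subsection. There we bound $v$ by a potential of the absorbed mass (Subsection~\ref{sec:key}) and obtain Theorem~\ref{th:lin} by two iterations over scales (Subsection~\ref{sec:iter}). The counterexample for $d\le1$ and the proof of Theorem~\ref{th:main} conclude the paper.

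\section{Preliminaries}\label{sec:prelim}

We begin with local existence.

\begin{lem}\label{lm:local}
Assume \eqref{params} and \eqref{init}. There are $\tmax\in(0,\infty]$ and a unique maximal solution of \eqref{system} with components in $C^0([0,\tmax);W^{1,\theta}(\Om))\cap C^\infty(\Ombar\times(0,\tmax))$. It is nonnegative, and it is unbounded in $\Om\times(0,\tmax)$ if $\tmax<\infty$.
\end{lem}
\begin{proof}
The diffusion matrix is triangular with diagonal $(d_1,d_2,d_3)$, and the reaction terms contain no gradients. Hence Amann's theorems on triangular systems \cite[Theorems 14.4, 14.6 and 15.5]{Am} apply. Nonnegativity follows from the maximum principle.
\end{proof}

The logistic terms provide first bounds.

\begin{lem}\label{lm:basic}
For each $\tau>0$ there is $C>0$, independent of the initial data, such that $u(\cdot,t)\le C$ and $\io v(\cdot,t)\le C$ for $\tau\le t<\tmax$. If $\xi=0$, then also $v(\cdot,t)\le C$ for these $t$.
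\end{lem}
\begin{proof}
The function $\frac{\lambda_1}{\mu_1}+\frac1{\mu_1t}$ is a supersolution of the first equation. For $t\ge\frac\tau2$, the mass $y=\io v$ therefore satisfies $y'\le Cy-\frac{\mu_2}{|\Om|}y^2$, and if $\xi=0$, then $v_t\le d_2\Delta v+Cv-\mu_2v^2$. The same comparison applies to these inequalities.
\end{proof}

We write $G_\tau(x)=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}$, and we let $p_\tau(x,y)$ be the symmetric kernel of the Neumann heat semigroup $P_\tau$ in $\Om$. Below, $\tau$ always ranges over a fixed bounded interval $(0,\tau_0]$. There are $C,D\ge1$ such that
\begin{equation}\label{gauss}
p_\tau+\sqrt\tau\,|\nabla_yp_\tau|+\tau|\Delta_yp_\tau|\le CG_{D\tau}(x-y)\qquad\text{and}\qquad p_\tau\ge C^{-1}G_{\tau/D}(x-y)
\end{equation}
for $x,y\in\Ombar$; see \cite{EI} and \cite{CK}. To compare different diffusivities we need the exact Gaussian exponent, up to an error of lower order. We obtain it from the familiar reflected kernel (used, for instance, in \cite{MT}).

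\begin{lem}\label{lm:kernel}
After enlarging $C$ and $D$, we have for $x,y\in\Ombar$
\begin{align}
G_\tau(x-y)&\le p_\tau(x,y)+C\sqrt\tau\,G_{D\tau}(x-y),\label{ker1}\\
p_\tau(x,y)+\sqrt\tau\,|\nabla_yp_\tau(x,y)|&\le C\Big(1+\frac{|x-y|}{\sqrt\tau}\Big)G_\tau(x-y)+C\sqrt\tau\,G_{D\tau}(x-y).\label{ker2}
\end{align}
\end{lem}
\begin{proof}
By continuity we may assume $x\in\Om$. For $y$ near $\partial\Om$ let $\pi(y)$ be the nearest boundary point, $\delta(y)=|y-\pi(y)|$, $y^*=2\pi(y)-y$ and $\ell=|x-y^*|$. Then $\delta(y)\le\ell$ and $|x-y|\le3\ell$, and the exterior ball condition gives
\begin{equation}\label{refl}
\ell^2-|x-y|^2=4\delta(y)\,(\pi(y)-x)\cdot\nu(\pi(y))\ge-C\ell^3.
\end{equation}
With a cutoff $0\le\psi\le1$ which equals $1$ near $\partial\Om$, put $\Gamma_\tau(y)=G_\tau(x-y)+\psi(y)G_\tau(x-y^*)$. Then $\partial_\nu\Gamma_\tau=0$, and $\Gamma_\tau\to\delta_x$ as $\tau\searrow0$. The Jacobian of $y\mapsto y^*$ is orthogonal up to $O(\delta(y))$, so that
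\[
|(\partial_\tau-\Delta)\Gamma_\tau|\le C\tau^{-1/2}G_{18\tau}(x-y).
\]
Duhamel's formula and \eqref{gauss}, with $D\ge18$, yield
\[
|\Gamma_\tau-p_\tau(x,\cdot)|+\sqrt\tau\,|\nabla(\Gamma_\tau-p_\tau(x,\cdot))|\le C\sqrt\tau\,G_{D\tau}(x-\cdot).
\]
This proves \eqref{ker1}. For \eqref{ker2} it remains to bound $(1+\ell/\sqrt\tau)G_\tau(x-y^*)$ by the right-hand side of \eqref{ker2}. The first summand there suffices if $\ell\ge|x-y|$, and by \eqref{refl} also if $\ell<|x-y|$ and $\ell^3\le\tau$. If $\ell^3>\tau$, then $\ell^2/\tau>\tau^{-1/3}$ and the second summand suffices.
\end{proof}

The semigroup also provides weights satisfying the boundary condition.

\begin{lem}\label{lm:weight}
Let $R^2\le\tau_0$ and $\eps\in(0,n+1]$, and let $\omega>0$ be Lipschitz on $\R^n$ with $|\nabla\ln\omega|\le\eps/R$. Then $\tilde\omega=P_{R^2}\omega$ satisfies $\partial_\nu\tilde\omega=0$, $C^{-1}\omega\le\tilde\omega\le C\omega$ and $R|\nabla\tilde\omega|+R^2|\Delta\tilde\omega|\le C\eps\omega$ in $\Om$, with $C$ independent of $R$, $\eps$ and $\omega$.
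\end{lem}
\begin{proof}
This follows from \eqref{gauss}, $P_\tau1=1$ and the inequalities $\omega(y')\ge e^{-(n+1)|y-y'|/R}\omega(y)$ and $|\omega(y')-\omega(y)|\le\eps\frac{|y-y'|}Re^{(n+1)|y-y'|/R}\omega(y)$.
\end{proof}

\section{Global classical solutions under a bound for the predator}\label{sec:w}

In this section the diffusivities are arbitrary. Rescaling at a point where $w$ is large leads to the system
\begin{equation}\label{limit}
\begin{cases}
u_t=d_1\Delta u-a_2uw,\\
v_t=d_2\Delta v-\xi\nabla\cdot(v\nabla u)-a_3vw,\\
w_t=d_3\Delta w-\chi\nabla\cdot(w\nabla\phi(u,v))-\mu_3w^2
\end{cases}\qquad\text{in }\R^n\times(-\infty,0].
\end{equation}
We fix $K>0$. By a solution of \eqref{limit} we mean a nonnegative bounded solution with $u,v\le K$ which belongs locally to $W^{2,1}_q$ for all finite $q$. This class is invariant under
\[
(u_R,v_R,w_R)(x,t)\defs(u,v,R^2w)(Rx,R^2t).
\]
We put $Z_r=B_r(0)\times(-r^2,0)$. Constants may depend on $K$, but not on the bound for $w$.

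\begin{lem}\label{lm:cacc}
For $0<r<R$ there is $C>0$ such that all solutions of \eqref{limit} and all $\bar u,\bar v\in[0,K]$ satisfy
\[
\int_{Z_r}\big(|\nabla u|^2+|\nabla v|^2+w^2\big)\le C\min\Big\{1,\int_{Z_R}\big(|u-\bar u|^2+|v-\bar v|^2+w\big)\Big\}.
\]
\end{lem}
\begin{proof}
Let $\psi$ be a cutoff which equals $1$ on $Z_r$ and vanishes near the parabolic boundary of $Z_R$. We test the equations with $(u-\bar u)\psi^2$, $(v-\bar v)\psi^2$ and $\psi^4$. Young's inequality gives, with all integrals over $Z_R$,
\begin{align*}
\int|\nabla u|^2\psi^2&\le C\int|u-\bar u|^2+C\bar u\int w\psi^2,\\
\int|\nabla v|^2\psi^2&\le C\int|v-\bar v|^2+C\bar v\int w\psi^2+C\int|\nabla u|^2\psi^2,\\
\int w^2\psi^4&\le C\int w\psi^2+C\int\big(|\nabla u|^2+|\nabla v|^2\big)\psi^2.
\end{align*}
This is the second bound. For the first, take $\bar u=\bar v=0$ and absorb $\int w\psi^2$ into $\int w^2\psi^4$.
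\end{proof}

We next show by compactness, in the manner of \cite{Lin}, that the scale-invariant quantity
\[
E(r)\defs r^{-n-2}\min_{\bar u,\bar v\in\R}\int_{Z_r}\big(|u-\bar u|^2+|v-\bar v|^2+r^2w\big)
\]
decays once it is small. The minimum is attained at the mean values, which lie in $[0,K]$.

\begin{lem}\label{lm:decay}
There are $\vartheta\in(0,\frac14)$ and $\eps_0>0$ such that $E(r)\le\eps_0$ implies $E(\vartheta r)\le\frac12E(r)$, for all solutions of \eqref{limit} and all $r>0$.
\end{lem}
\begin{proof}
We may assume $r=1$. Let $\vartheta\in(0,\frac14)$, and consider any sequence of solutions with $0<\eps_j^2\defs E_j(1)\to0$. It suffices to show that, along a subsequence,
\begin{equation}\label{decay}
\limsup_{j\to\infty}\eps_j^{-2}E_j(\vartheta)\le C\vartheta^2
\end{equation}
with $C$ independent of $\vartheta$ and of the sequence.

Let $\bar u_j,\bar v_j$ be the means over $Z_1$, and put $U_j=(u_j-\bar u_j)/\eps_j$, $V_j=(v_j-\bar v_j)/\eps_j$ and $W_j=w_j/\eps_j$. Then
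\[
\partial_tU_j=d_1\Delta U_j-a_2u_jW_j,\qquad\partial_tV_j=d_2\Delta V_j-\xi\nabla\cdot(v_j\nabla U_j)-a_3v_jW_j.
\]
By Lemma~\ref{lm:cacc}, $\nabla U_j$, $\nabla V_j$ and $W_j$ are bounded in $L^2(Z_{7/8})$, while $\|W_j\|_{L^1(Z_1)}\le\eps_j$. By the Aubin--Lions lemma we may assume that $(U_j,V_j)\to(U,V)$ in $L^2(Z_{7/8})$ and that $v_j$ converges a.e.\ to a constant $\bar v$. The limits have $L^2$ norm at most $1$ and solve $U_t=d_1\Delta U$ and $V_t=d_2\Delta V-\xi\bar v\Delta U$. Their first derivatives are thus bounded by $C$ in $Z_{3/4}$, which gives \eqref{decay} for the terms involving $u_j$ and $v_j$.

The local energy estimate for $U_j-U$ shows $\nabla U_j\to\nabla U$ in $L^2(Z_{3/4})$, because the source is bounded in $L^2$ and $U_j-U\to0$ in $L^2$. Then $v_j\nabla U_j\to\bar v\nabla U$ in $L^2(Z_{3/4})$, and in the same way $\nabla V_j\to\nabla V$ in $L^2(Z_{5/8})$. Since $W_j$ is bounded in $L^2$ and tends to $0$ in $L^1$,
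\begin{equation}\label{flux}
\eps_j^{-2}\int_{Z_{5/8}}w_j|\nabla\phi(u_j,v_j)|\le C\int_{Z_{5/8}}W_j\big(|\nabla U_j|+|\nabla V_j|\big)\to0.
\end{equation}
For $t\in(-\vartheta^2,0)$ we test the third equation up to time $t$ with $\psi(x,s)G_{d_3(t+\vartheta^2-s)}(x)$, where $\psi=1$ on $Z_{1/2}$ and $\psi=0$ near the parabolic boundary of $Z_{5/8}$. Outside $Z_{1/2}$, the Gaussian and its gradient are bounded independently of $\vartheta$. Hence
\[
\vartheta^{-n}\int_{B_\vartheta}w_j(\cdot,t)\le C\int_{Z_1}w_j+C(\vartheta)\int_{Z_{5/8}}w_j|\nabla\phi(u_j,v_j)|.
\]
Integrating in $t$ and using \eqref{flux} completes the proof of \eqref{decay}.
\end{proof}

Smallness of $E$ is found at large scales. The observation that rescalings of a consumed signal converge to a constant, and that the consumer must vanish in the limit if this constant is positive, appears for small scales in \cite{SWY1,SWY2}.

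\begin{lem}\label{lm:liouville}
Every solution of \eqref{limit} satisfies $w\equiv0$.
\end{lem}
\begin{proof}
If $u\equiv v\equiv0$, comparison gives $w(\cdot,t)\le\frac1{\mu_3(t-s)}$ for all $s<t$, so that $w\equiv0$. Otherwise let $y=u$ if $u\not\equiv0$, and $y=v$ if $u\equiv0$. Then $y_t=d\Delta y-ayw$ for some $d,a>0$, and $y^*\defs\sup y>0$.

Given $\eta>0$, choose $(x_1,t_1)$ with $y(x_1,t_1)>y^*-\eta$. As $y$ is a bounded subsolution of the heat equation,
\[
\int_{\R^n}G_{d(t_1-s)}(x_1-x)\,(y^*-y(x,s))\dd x\le\eta\qquad\text{for all }s<t_1.
\]
Taking $s=R^2t$, we conclude that $y_R\to y^*$ in $L^2(Z_\rho)$ for all $\rho>0$ as $R\to\infty$. Thus $ay_Rw_R=d\Delta y_R-\partial_ty_R\to0$ in distributions. By Lemma~\ref{lm:cacc}, $w_R$ is bounded in $L^2(Z_\rho)$. It therefore converges weakly to $0$ and, being nonnegative, tends to $0$ in $L^1(Z_\rho)$.

If $y=u$, then Lemma~\ref{lm:cacc} and the Aubin--Lions lemma give $R_j\to\infty$ such that $v_{R_j}$ converges in each $L^2(Z_\rho)$, while $\nabla u_{R_j}\rightharpoonup0$. The limit of $v_{R_j}$ is a bounded ancient solution of the heat equation and hence constant. In both cases $E(R_j)\to0$ along some sequence $R_j\to\infty$.

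By Lemma~\ref{lm:decay}, $E(\vartheta^iR_j)\le E(R_j)$ for all $i\ge0$ if $j$ is large. Given $\rho>0$, we choose $i$ with $\vartheta^iR_j\in[\rho,\rho/\vartheta)$ and obtain $\int_{Z_\rho}w\le(\rho/\vartheta)^nE(R_j)\to0$.
\end{proof}

The rescaling method of \cite{GS,PQS} turns this into an a priori bound.

\begin{lem}\label{lm:w}
For all $K,\tau>0$ there is $C>0$ such that each nonnegative classical solution of the equations and boundary conditions in \eqref{system} on $\Ombar\times[t_0,t_0+\tau]$ with $u,v\le K$ satisfies $w(\cdot,t_0+\tau)\le C$.
\end{lem}
\begin{proof}
Otherwise there are such solutions on $[0,\tau]$ with $\max(tw_j)=t_jw_j(x_j,t_j)\to\infty$. Put $r_j=w_j(x_j,t_j)^{-1/2}$, so that $r_j\to0$ and $t_j/r_j^2\to\infty$. We consider
\[
(\hat u_j,\hat v_j,\hat w_j)(x,t)=(u_j,v_j,r_j^2w_j)(x_j+r_jx,t_j+r_j^2t)\qquad\text{on }r_j^{-1}(\Ombar-x_j)\times\big[-\tfrac{t_j}{2r_j^2},0\big].
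\]
There $\hat w_j\le2$ and $\hat w_j(0,0)=1$, and the equations in \eqref{limit} hold up to additive terms of size $O(r_j^2)$.

The local $L^q$ estimates for the Neumann problem \cite[Chapter VII]{Lie} hold uniformly in $j$, since the boundaries flatten. They bound $\hat u_j$ in $W^{2,1}_q$ on bounded sets for all finite $q$, and hence bound $\nabla\hat u_j$. They then apply to
\[
\partial_t\hat v_j-d_2\Delta\hat v_j+\xi\nabla\hat u_j\cdot\nabla\hat v_j=-\xi\hat v_j\Delta\hat u_j+O(1),
\]
and afterwards in the same way to $\hat w_j$. A subsequence converges locally uniformly to a solution of \eqref{limit} in $\R^n$, or in a half-space with Neumann conditions. In the latter case we extend it by even reflection. The limit has $w(0,0)=1$, contrary to Lemma~\ref{lm:liouville}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
The solution is bounded near $t=0$. By Lemma~\ref{lm:basic}, $u$ is bounded in $\Om\times(0,\tmax)$, and so is $v$ if $\xi=0$. Whenever $v$ is bounded, Lemma~\ref{lm:w} with $\tau=\min\{1,\tmax/2\}$ bounds $w$, and Lemma~\ref{lm:local} gives $\tmax=\infty$.
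\end{proof}

\section{Global classical solutions for the system with prey-taxis}\label{sec:v}

In Subsections~\ref{sec:pot}--\ref{sec:iter} we work under the hypotheses of Theorem~\ref{th:lin} and put $\bb=\xi\nabla U$. Unless another dependence is indicated, $C$ and $c$ denote positive constants depending only on $\Om,d,\xi,\sigma,M$ and $T$. By comparison, we may replace $v$ by the solution of
\begin{equation}\label{veq}
v_t=\Delta v-\nabla\cdot(v\bb)-\sigma Fv,\qquad\partial_\nu v=0,
\end{equation}
with initial datum $v(\cdot,0)+\eps$, and let $\eps\searrow0$ at the end. So we assume that $0<v\in C^{2,1}(\Ombar\times[0,T])$ solves \eqref{veq}.

We write $z=(x,t)$, $z'=(x',t')$ and $\zeta=(y,s)$, and use the metric $\pd{z-z'}=|x-x'|+|t-t'|^{1/2}$. We denote its balls in $\Om\times[-T,T]$ by $Q_r(z)$ and put $Q_r^-(z)=Q_r(z)\cap\{t'<t\}$. Spatial balls are intersected with $\Om$. A function $a\ge0$, extended by zero if necessary, has \emph{Morrey bound} $K$ if $\int_{Q_r(z)}a\le Kr^{n+1}$ for all $z$ and $r$.

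\subsection{Estimates for the drift and a lower bound}\label{sec:pot}

Boundedness of $U$ controls heat potentials of $F$ and $|\bb|^2$. We put $D'=2dD$.

\begin{lem}\label{lm:pot}
Let $H=F+|\bb|^2$. For all $z\in\Ombar\times[-T,T]$ and $r>0$,
\begin{gather}
\int_{Q_r(z)}H\le Cr^n,\label{morrey}\\
\int_{-T}^t\io\Big(p_{t-s}(x,y)+G_{d(t-s)}(x-y)+\sqrt{t-s}\,G_{D'(t-s)}(x-y)\Big)H(\zeta)\dd\zeta\le C.\label{pot}
\end{gather}
In particular, $|\bb|$ has Morrey bound $C$. For $s\ge0$, moreover,
\begin{equation}\label{brep}
|\bb(y,s)|\le C+C\int_{-T}^s\io|\nabla_yp_{d(s-t')}(y,x')|\,F(z')\dd z'.
\end{equation}
\end{lem}
\begin{proof}
Duhamel's formula for $U_t=d\Delta U-F$ gives \eqref{brep}. Together with the one for $(U^2)_t=d\Delta U^2-2UF-2d|\nabla U|^2$, it also gives
\begin{equation}\label{pot0}
\int_{-T}^tP_{d(t-s)}H(\cdot,s)\dd s\le C\qquad\text{for all }t\in[-T,T].
\end{equation}
For \eqref{morrey} it suffices to consider bounded $r$. We apply $P_{dr^2}$ to \eqref{pot0} at the time $t_1=\min\{t+r^2,T\}$ and use that $p_{d(r^2+t_1-s)}(x,y)\ge cr^{-n}$ on $Q_r(z)$.

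The third kernel in \eqref{pot} is at most $C\pd{z-\zeta}^{1-n}$, so its contribution is bounded by \eqref{morrey} and dyadic summation. The second is then handled by \eqref{ker1} and \eqref{pot0}. The first is dominated by the other two, by \eqref{ker2} and $d>1$.
\end{proof}

The next lemma says that the influence of the drift on a given point is summable over all scales. It is stated with a weight $f$, which will later be $v$ itself.

\begin{lem}\label{lm:kato}
For each $z\in\Ombar\times(0,T]$ there is a function $e_z\ge0$ with $\int_0^te_z\le C$ such that
\[
\io|\nabla_yp_\tau(x,y)|\,|\bb(y,t-\tau)|\,f(y)\dd y\le e_z(\tau)
\]
whenever $\tau\in(0,t)$ and $f\ge0$ is such that $\tilde f(y)\defs f(y)(1+|x-y|/\sqrt\tau)^{-n-1}$ satisfies
\begin{equation}\label{fcond}
\int_{B_\rho(y_0)}\tilde f\le\rho^n\Big(\frac{\sqrt\tau}\rho\Big)^{1/2}\qquad\text{for all }y_0\in\R^n\text{ and }\rho\in(0,\sqrt\tau].
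\end{equation}
In particular,
\begin{equation}\label{kato}
\int_0^t\io|\nabla_yp_{t-s}(x,y)|\,|\bb(\zeta)|\dd\zeta\le C.
\end{equation}
\end{lem}
\begin{proof}
Covering $\R^n$ by balls of radius $\min\{\sqrt a,\sqrt\tau\}$, we see that $\io G_a(y-y_0)\tilde f(y)\dd y\le C(1+\tau/a)^{1/4}$ for all $a>0$ and $y_0\in\R^n$. Also,
\[
G_{a}(x-y)G_{a'}(y-x')=G_{a+a'}(x-x')\,G_{aa'/(a+a')}(y-y_0)
\]
for a point $y_0$ independent of $y$. Hence, for $\tau'>0$ and $\alpha,\alpha'\in[1,D']$,
\begin{equation}\label{conv}
\io G_{\alpha\tau}(x-y)G_{\alpha'\tau'}(y-x')\tilde f(y)\dd y\le C\Big(1+\frac\tau{\tau'}\Big)^{1/4}G_{\alpha\tau+\alpha'\tau'}(x-x').
\end{equation}

The constant in \eqref{brep} contributes at most $C\tau^{-1/2}$. For the other term, fix $z'$ with $t'<t-\tau$, and put $\hat\tau=t-t'$, $\tau'=\hat\tau-\tau$ and $A=|x-x'|/\sqrt{\hat\tau}$. We have to estimate
\[
J\defs\io|\nabla_yp_\tau(x,y)|\,|\nabla_yp_{d\tau'}(y,x')|\,f(y)\dd y.
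\]
Let $d'=\frac{1+d}2$ and $d''=d+\frac{d-d'}2$. By \eqref{ker2},
\begin{align*}
\sqrt\tau\,|\nabla_yp_\tau(x,y)|\Big(1+\frac{|x-y|}{\sqrt\tau}\Big)^{n+2}&\le CG_{d'\tau}(x-y)+C\sqrt{\hat\tau}\,G_{D'\tau}(x-y),\\
\sqrt{\tau'}\,|\nabla_yp_{d\tau'}(y,x')|&\le C\Big(1+\frac{|y-x'|}{\sqrt{\tau'}}\Big)G_{d\tau'}(y-x')+C\sqrt{\hat\tau}\,G_{D'\tau'}(y-x').
\end{align*}
For products containing a factor $\sqrt{\hat\tau}$ we use \eqref{conv} with $\alpha=\alpha'=D'$. For the product of the main terms we distinguish two cases.
\begin{itemize}
\item If $\tau\ge\tau'$, we bound $(1+|y-x'|/\sqrt{\tau'})G_{d\tau'}$ by $CG_{d''\tau'}$ and take $(\alpha,\alpha')=(d',d'')$.
\item If $\tau<\tau'$, we use $1+|y-x'|/\sqrt{\tau'}\le C(1+A)(1+|x-y|/\sqrt\tau)$ and take $(\alpha,\alpha')=(d',d)$.
\end{itemize}
In both cases $\hat\tau\le\alpha\tau+\alpha'\tau'\le d\hat\tau-\frac{d-d'}2\tau$, so that $G_{\alpha\tau+\alpha'\tau'}(x-x')\le Ce^{-cA^2\tau/\hat\tau}G_{d\hat\tau}(x-x')$. Altogether,
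\[
J\le\mathcal K(\tau,z')\defs C\,\frac{(1+\tau/\tau')^{1/4}}{\sqrt{\tau\tau'}}\Big((1+A)e^{-cA^2\tau/\hat\tau}G_{d\hat\tau}(x-x')+\sqrt{\hat\tau}\,G_{D'\hat\tau}(x-x')\Big).
\]
Since $(1+A)\int_0^1\varsigma^{-1/2}(1-\varsigma)^{-3/4}e^{-cA^2\varsigma}\dd\varsigma\le C$ for all $A\ge0$, we have
\[
\int_0^{\hat\tau}\mathcal K(\tau,z')\dd\tau\le CG_{d\hat\tau}(x-x')+C\sqrt{\hat\tau}\,G_{D'\hat\tau}(x-x').
\]
By Tonelli's theorem and \eqref{pot}, the function $e_z(\tau)=C\tau^{-1/2}+C\int_{-T}^{t-\tau}\io\mathcal K(\tau,z')F(z')\dd z'$ is as required. A constant $f$ gives \eqref{kato}.
\end{proof}

A variant of Moser's logarithmic estimate \cite{Mo} now shows that positivity spreads forward in time, however large the drift is.

\begin{lem}\label{lm:lower}
Let $0\le s<t\le T$, $\lambda>0$ and $h(\cdot,t)=P_{t-s}\min\{v(\cdot,s)/\lambda,1\}$. Then $v(\cdot,t)\ge\lambda he^{-C/h}$.
\end{lem}
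\begin{proof}
By linearity we may assume $\lambda=1$. With $\ell=\ln(v/h)$, a direct computation gives
\[
(\partial_t-\Delta)(h\ell)=h|\nabla\ell|^2-h\bb\cdot\nabla\ell-\nabla\cdot(h\bb)-\sigma Fh\ge-\nabla\cdot(h\bb)-\Big(\frac{|\bb|^2}4+\sigma F\Big)h.
\]
Here $0<h\le1$, and $h\ell\ge0$ at time $s$. Duhamel's formula, \eqref{pot} and \eqref{kato} yield $h\ell\ge-C$.
\end{proof}

\subsection{An upper bound in terms of the absorbed mass}\label{sec:key}

We fix $R\in(0,\sqrt T]$ and $0\le s_0<t_0\le T$ with $t_0-s_0\le R^2$. The constants will not depend on these numbers. On the slab $S=\Ombar\times[s_0,t_0]$ we consider the measure
\[
\kappa\defs v(x,s_0)\dd x\otimes\delta_{s_0}+Fv\dd x\dd t,
\]
which records the initial mass and, up to the factor $\sigma$, the absorbed mass. For $z\in\Ombar\times[0,T]$ we define its potential by
\[
m(z)\defs\int_Sk(z,z')\dd\kappa(z'),\qquad k(z,z')\defs\pd{z-z'}^{-n}\Big(1+\frac{\pd{z-z'}}R\Big)^{-n-4}.
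\]
Our aim is to show $v\le Cm$. The first ingredient is a variant of the 3G inequality used in perturbation theory (cf.\ \cite{Zh}). Let $\gamma=\frac1{2n+5}$.

\begin{lem}\label{lm:3g}
Let $z\in\Ombar\times[0,T]$, $K\ge1$, and let $g\ge0$ satisfy $\int_Sg\le K$ and $g(\zeta)\le\pd{z-\zeta}^{-1}k(z,\zeta)a(\zeta)$ on $S$ for some $a$ with Morrey bound $K$. Then
\[
\int_Sgm\le CK^{1-\gamma}\Big(\int_Sg\Big)^\gamma m(z).
\]
\end{lem}
\begin{proof}
Fix $z'\ne z$ and $\delta\in(0,\frac12]$, and put $\rho=\pd{z-z'}$. Outside $Q_{\delta\rho}(z')$ we have $k(\cdot,z')\le\delta^{-2n-4}k(z,z')$. Inside, $g\le C\rho^{-1}k(z,z')a$, and $\int_{Q_{\delta\rho}(z')}a\,k(\cdot,z')\le CK\delta\rho$ by dyadic summation. Hence
\[
\int_Sg\,k(\cdot,z')\le\Big(\delta^{-2n-4}\int_Sg+CK\delta\Big)k(z,z').
\]
We choose $\delta=\frac12(K^{-1}\int_Sg)^\gamma$ and integrate with respect to $\kappa$.
\end{proof}

We call $g$ \emph{admissible at $z$} if it satisfies these hypotheses with $K=C$. Every smaller nonnegative function is then admissible too. By \eqref{gauss}, Lemma~\ref{lm:pot} and \eqref{kato}, the function
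\begin{equation}\label{g1}
g(\zeta)=|\nabla_yp_{t-s}(x,y)|\,|\bb(\zeta)|\,\mathbf 1_{\{s<t\}}
\end{equation}
is admissible at $z$ if $t-s_0\le R^2$.

The idea of the next proof is as follows. At a maximum point of $v/m$ we go back to the first scale at which the drift matters. At this scale $v$ has substantial mass and $F$ is substantial, too. We show that the mass was already present before $F$ acted, so that a part of it has been absorbed and appears in $m$.

\begin{lem}\label{lm:key}
We have $v\le Cm$ in $S$.
\end{lem}
\begin{proof}
Since $m$ is positive and lower semicontinuous, $v/m$ attains its maximum $N$ over $S$ at some $z=(x,t)$. As $m=\infty$ at time $s_0$, we have $t>s_0$. Multiplying $v$ by a constant, we may assume $v(z)=1$. Then $v\le Nm$ and $m(z)=1/N$, so Lemma~\ref{lm:3g} gives
\begin{equation}\label{norm}
\int_Sk(z,\cdot)\dd\kappa=\frac1N\qquad\text{and}\qquad\int_Sgv\le C\Big(\int_Sg\Big)^\gamma\quad\text{for all $g$ admissible at $z$.}
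\end{equation}
We have to show $N\le C$.

\emph{Step 1: Choice of the scale.}
Let $\beta(r)=\int_{t-r^2}^t\io g$ with $g$ from \eqref{g1}. By \eqref{norm} there is a constant $\beta_0>0$ such that $\beta(r)\le\beta_0$ implies $\int_{t-r^2}^t\io gv\le\frac12$. Let $r$ be the largest number in $(0,\sqrt{t-s_0}]$ with $\beta(r)\le\beta_0$. Duhamel's formula and $v(z)=1$ give
\begin{equation}\label{half}
\big(P_{r^2}v(\cdot,t-r^2)\big)(x)\ge\tfrac12.
\end{equation}
We claim that there is a constant $L\ge1$ such that
\begin{equation}\label{active}
\int_{Q^-_{Lr}(z)}\pd{z-z'}^{-n}F(z')\dd z'\ge c\qquad\text{if }2Lr\le\sqrt{t-s_0}.
\end{equation}
For $t-r^2<s<t$, \eqref{gauss} gives $|\nabla_yp_{t-s}(x,y)|\le C\pd{z-\zeta}^{-n-1}\min\{1,r/\pd{z-\zeta}\}$, and $\int_{t-r^2}^t\io|\nabla_yp_{t-s}|\le Cr$. Separating $Q_{\pd{z-z'}/2}(z')$ from its complement, we obtain
\[
\int_{t-r^2}^t\io|\nabla_yp_{t-s}(x,y)|\,\pd{\zeta-z'}^{-n-1}\dd\zeta\le C\min\big\{\pd{z-z'}^{-n},\,r\pd{z-z'}^{-n-1}\big\}.
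\]
The kernel in \eqref{brep} is at most $C\pd{\zeta-z'}^{-n-1}$. So \eqref{brep} and \eqref{morrey} show that, for any $L\ge1$,
\[
\beta(r)\le Cr+\frac CL+C\int_{Q^-_{Lr}(z)}\pd{z-z'}^{-n}F(z')\dd z'.
\]
If $2Lr\le\sqrt{t-s_0}$, then $\beta(r)=\beta_0$ and $r\le\sqrt T/L$. Thus \eqref{active} holds if $L$ is large.

We now put $\varrho=\min\{2Lr,\sqrt{t-s_0}\}$ and
\[
\varphi=\varrho^{-n}P_{\varrho^2}e^{-|x-\cdot|/\varrho},\qquad I(s)=\io v(\cdot,s)\varphi\quad\text{for }s\in[t-\varrho^2,t].
\]
By Lemma~\ref{lm:weight}, $\varphi$ is comparable to $\varrho^{-n}e^{-|x-\cdot|/\varrho}$, and $\varrho|\nabla\varphi|+\varrho^2|\Delta\varphi|\le C\varphi$. As $r\le\varrho\le2Lr$, \eqref{half} yields a constant $c_0\in(0,1)$ with
\begin{equation}\label{c0}
I(t-r^2)\ge c_0.
\end{equation}
On $S'\defs\Ombar\times[t-\varrho^2,t]$ we have $\varphi\le Ck(z,\cdot)$ and $\varrho^{-1}\varphi\le C\pd{z-\cdot}^{-1}k(z,\cdot)$. Therefore
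\begin{equation}\label{small}
\int_{S'}\varphi\dd\kappa\le\frac CN,
\end{equation}
and $\varrho^{-1}\varphi a\mathbf 1_{S'}$ is admissible at $z$ whenever $a\mathbf 1_{S'}$ has Morrey bound $C$. This covers $a=|\bb|$, $a=\varrho^{-1}$ and $a=(s-s_1)^{-1/2}\mathbf 1_{\{s>s_1\}}$ for any $s_1$. By \eqref{veq},
\begin{equation}\label{Ieq}
I'=\io v\,(\Delta\varphi+\bb\cdot\nabla\varphi)-\sigma\io Fv\varphi.
\end{equation}
Since $\int_{S'}|\bb|^2\varphi\le C$ by \eqref{morrey}, the Cauchy--Schwarz inequality, \eqref{norm} and \eqref{small} give
\begin{equation}\label{equi}
|I(s')-I(s)|\le C\Big(\frac{|s'-s|}{\varrho^2}\Big)^{\gamma/2}+\frac CN\qquad\text{for }s,s'\in[t-\varrho^2,t].
\end{equation}

\emph{Step 2: Mass implies pointwise positivity.}
Let $\eta\in(0,1)$. Choose $\delta=\delta(\eta)\in(0,\frac14)$ and $N_\eta$ such that the right-hand side of \eqref{equi} is at most $\frac\eta2$ if $|s'-s|\le2\delta\varrho^2$ and $N\ge N_\eta$. We claim that for each $\Lambda\ge1$ there is $c(\eta,\Lambda)>0$ with the following property: if $N\ge N_\eta$, $t-\varrho^2\le s\le t-2\delta\varrho^2$ and $I(s)\ge\eta$, then
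\begin{equation}\label{spread}
v\ge c(\eta,\Lambda)\qquad\text{in }B_{\Lambda\varrho}(x)\times[s+2\delta\varrho^2,t].
\end{equation}
Indeed, $\varrho^{-2}\int_s^{s+\delta\varrho^2}I\ge\delta\eta/2$. By \eqref{norm},
\[
\varrho^{-2}\int_Ev\varphi\le C\Big(\varrho^{-2}\int_E\varphi\Big)^\gamma\qquad\text{for all measurable }E\subset S'.
\]
Taking first $E=S'$ and using Chebyshev's inequality, we see that $E=\{v>\lambda\}\cup\{|y-x|\ge\lambda\varrho\}$ satisfies $\varrho^{-2}\int_E\varphi\le C/\lambda$. For large $\lambda=\lambda(\eta)$, therefore, $\varrho^{-2}\int_Ev\varphi\le\delta\eta/4$. Hence there is $s'\in[s,s+\delta\varrho^2]$ with
\[
\int_{B_{\lambda\varrho}(x)}\min\{v(\cdot,s'),\lambda\}\,\varphi\ge\frac\eta4.
\]
Lemma~\ref{lm:lower} with initial time $s'$ and the lower bound in \eqref{gauss} now give \eqref{spread}.

\emph{Step 3: The mass was present earlier.}
We claim that there are constants $\eta\in(0,\frac{c_0}2)$ and $N_0\ge N_\eta$ such that
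\begin{equation}\label{early}
I(t-\varrho^2)\ge\eta\qquad\text{if }N\ge N_0.
\end{equation}
Let $\eta\in(0,\frac{c_0}2)$ and $N\ge N_\eta$, and suppose that $I(t-\varrho^2)<\eta$. By \eqref{c0} there is a first time $s_*<t-r^2$ with $I(s_*)=\eta$. Put $s_1=s_*+2\delta\varrho^2$. By the choice of $\delta$, we have $I\le\frac32\eta<c_0$ up to the time $\min\{s_1,t\}$. In particular, $s_1<t-r^2$.

After $s_1$, the function $v$ is bounded below, so $F$ must be small. More precisely, we use \eqref{spread} and \eqref{small} inside $B_{\Lambda\varrho}(x)$ and \eqref{morrey} outside, and obtain
\[
\int_{s_1}^t\io F\varphi\le C\eps_*,\qquad\eps_*\defs\frac1{c(\eta,\Lambda)N}+\frac1\Lambda.
\]
For $s>s_1$ we write $\bb=\bb_1+\bb_2$ with
\[
\bb_1(\cdot,s)=\xi\nabla P_{d(s-s_1)}U(\cdot,s_1),\qquad\bb_2(\cdot,s)=-\xi\int_{s_1}^s\nabla P_{d(s-t')}F(\cdot,t')\dd t'.
\]
Then $|\bb_1|\le C(s-s_1)^{-1/2}$. Thus $\varrho^{-1}\varphi|\bb_2|\le\varrho^{-1}\varphi(|\bb|+|\bb_1|)$, restricted to $s_1<s<t$, is admissible at $z$. Since $\io|\nabla_yp_{d\tau}(y,x')|\varphi(y)\dd y\le C\tau^{-1/2}\varphi(x')$ for $\tau\le\varrho^2$, its integral is at most $C\int_{s_1}^t\io F\varphi\le C\eps_*$. By \eqref{norm},
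\[
\varrho^{-1}\int_{s_1}^t\io|\bb_2|\,v\varphi\le C\eps_*^\gamma.
\]
On $(s_1,t)$, \eqref{Ieq} gives
\[
I'(s)\le C\big(\varrho^{-2}+\varrho^{-1}(s-s_1)^{-1/2}\big)I(s)+C\varrho^{-1}\io|\bb_2|\,v\varphi.
\]
Gronwall's lemma and \eqref{c0} yield $c_0\le C_1(\eta+\eps_*^\gamma)$, with $C_1\ge1$ independent of $\eta$, $\Lambda$ and $N$. We fix $\eta=c_0/(4C_1)$, then $\Lambda$, and then $N_0$ such that $\eps_*^\gamma\le\eta$ for $N\ge N_0$. The resulting contradiction proves \eqref{early}.

\emph{Step 4: Conclusion.}
Assume $N\ge N_0$. If $\varrho^2=t-s_0$, then \eqref{early} and \eqref{small} give $\eta\le I(s_0)\le C/N$. Otherwise $\varrho=2Lr$. Then \eqref{early} and \eqref{spread} with $s=t-\varrho^2$ and $\Lambda=1$ show that $v\ge c$ in $Q^-_{Lr}(z)\subset S$. As $Lr\le R$, \eqref{norm} and \eqref{active} give
\[
\frac1N\ge\int_{Q^-_{Lr}(z)}k(z,\cdot)Fv\ge c.
\]
In either case $N\le C$.
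\end{proof}

The absorbed mass cannot exceed the mass that was present, and Lemma~\ref{lm:key} lets us localize this fact. We put
\[
\psi_{x,R}(y)=\Big(1+\frac{|x-y|}R\Big)^{-n-1},\qquad W(x,s,R)=R^{-n}\io v(\cdot,s)\psi_{x,R}.
\]

\begin{lem}\label{lm:mass}
For all $x\in\Ombar$,
\[
\sup_{s\in[s_0,t_0]}W(x,s,R)+R^{-n}\int_S\psi_{x,R}\dd\kappa\le CW(x,s_0,R).
\]
\end{lem}
\begin{proof}
Let $\lambda\ge1$ and $\omega=\psi_{x,\lambda R}$, and let $\tilde\omega$ be as in Lemma~\ref{lm:weight} with $\eps=(n+1)/\lambda$. Testing \eqref{veq} with $\tilde\omega$ and using Lemma~\ref{lm:key}, we find for $s\in[s_0,t_0]$
\[
\io v(\cdot,s)\tilde\omega+\sigma\int_{s_0}^s\io Fv\tilde\omega\le\io v(\cdot,s_0)\tilde\omega+\frac C{\lambda R}\int_S\big(|\bb|+R^{-1}\big)m\omega.
\]
We have $\omega(y)\le\omega(x')(1+|y-x'|/R)^{n+1}$, and $(|\bb|+R^{-1})\mathbf 1_S$ has Morrey bound $C$. Dyadic summation therefore gives $\int_S(|\bb|+R^{-1})k(\cdot,z')\omega\le CR\,\omega(x')$. So the last term above is at most $\frac C\lambda\int_S\omega\dd\kappa$, with $C$ independent of $\lambda$. Taking $s=t_0$ and fixing $\lambda$ large, we absorb it and get $\int_S\omega\dd\kappa\le C\io v(\cdot,s_0)\omega$. Both claims follow, since $\omega$ is comparable to $\psi_{x,R}$.
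\end{proof}

\subsection{Iteration over scales: Proof of Theorem~\ref{th:lin}}\label{sec:iter}

Given $z=(x,t)\in\Ombar\times(0,T]$ and $R\in(0,\sqrt t]$, we put, for $j\ge0$,
\begin{gather*}
r_j=2^{-j}R,\qquad t_j=t-r_j^2,\qquad W_j=W(x,t_j,r_j),\\
A_j=\big(P_{r_j^2}v(\cdot,t_j)\big)(x),\qquad\bar A_j=\max\{W_0,A_0,\dots,A_j\}.
\end{gather*}
Then $A_j\to v(z)$, and $A_0\le CW_0$. Lemma~\ref{lm:mass} and Duhamel's formula give
\begin{gather}
W(x,s,r_j)\le CW_j\qquad\text{for }s\in[t_j,t],\label{Wt}\\
A_{j+1}\le A_j+\int_{t_j}^{t_{j+1}}\io|\nabla_yp_{t-s}(x,y)|\,|\bb|\,v.\label{Astep}
\end{gather}
A first iteration shows that averages of $v$ grow only slowly as the scale decreases.

\begin{lem}\label{lm:morrey}
We have $W_j\le C\bar A_j$ for all $j\ge0$, and
\begin{equation}\label{vmorrey}
\int_{B_\rho(x)}v(\cdot,t)\le C\rho^n\Big(\frac R\rho\Big)^{1/2}W(x,t-R^2,R)\qquad\text{for all }\rho\in(0,R].
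\end{equation}
\end{lem}
\begin{proof}
Let $1\le\ell\le j$. In $B_{r_{j-\ell}}(x)$ we have $r_j^{-n}\psi_{x,r_j}\le C(\ell)\,p_{r_j^2}(x,\cdot)$. Outside this ball, $r_j^{-n}\psi_{x,r_j}\le2^{n+1-\ell}r_{j-\ell}^{-n}\psi_{x,r_{j-\ell}}$. By \eqref{Wt},
\[
W_j\le C(\ell)A_j+C2^{-\ell}W_{j-\ell}.
\]
We fix $\ell$ with $C2^{-\ell}\le\frac12$. Since \eqref{Wt} also gives $W_j\le CW_0$ for $j<\ell$, induction yields $W_j\le C\bar A_j$.

Next we apply Subsection~\ref{sec:key} on the slab $\Ombar\times[t_j,t_{j+1}]$, with $r_j$ in place of $R$. On this slab $\pd{z-z'}\ge|x-x'|+r_j/2$, so Lemma~\ref{lm:mass} gives $m(z)\le CW_j$. Let $\beta_j$ be the integral of the function \eqref{g1} over the slab. By Lemmas~\ref{lm:key} and~\ref{lm:3g}, the integral in \eqref{Astep} is at most $C\beta_j^\gamma W_j$. Therefore $\bar A_{j+1}\le(1+C\beta_j^\gamma)\bar A_j$. As $\sum_j\beta_j\le C$ by \eqref{kato}, H\"older's inequality gives
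\[
W_j\le C\bar A_j\le C\exp\big(Cj^{1-\gamma}\big)W_0\le C2^{j/2}W_0.
\]
Choosing $j$ with $r_{j+1}<\rho\le r_j$ and using \eqref{Wt} with $s=t$, we obtain \eqref{vmorrey}.
\end{proof}

The bound \eqref{vmorrey} makes Lemma~\ref{lm:kato} applicable with $f$ proportional to $v$. This removes the exponent $\gamma$ from the iteration.

\begin{proof}[Proof of Theorem~\ref{th:lin}]
Fix $x\in\Ombar$, and use the above notation with $t=T$ and $R=\sqrt T$. Let $j\ge1$ and $s\in[t_j,t_{j+1}]$. Then $\tau\defs T-s\in[r_j^2/4,r_j^2]$ and $s-r_j^2\ge t_{j-1}\ge0$. For $y\in\Ombar$ we have $\psi_{y,r_j}\le(1+|x-y|/r_j)^{n+1}\psi_{x,r_{j-1}}$. We apply \eqref{vmorrey} at the point $(y,s)$ with radius $r_j$, followed by \eqref{Wt} and $W_{j-1}\le C\bar A_j$. For $\rho\le r_j$ this gives
\[
\int_{B_\rho(y)}v(\cdot,s)\le C\rho^n\Big(\frac{r_j}\rho\Big)^{1/2}\Big(1+\frac{|x-y|}{r_j}\Big)^{n+1}\bar A_j.
\]
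By a covering argument, $f=v(\cdot,s)/(C\bar A_j)$ satisfies \eqref{fcond}. Now \eqref{Astep} and Lemma~\ref{lm:kato} yield
\[
\bar A_{j+1}\le\Big(1+C\int_{r_{j+1}^2}^{r_j^2}e_z\Big)\bar A_j\qquad\text{for all }j\ge1.
\]
Since $\int_0^Te_z\le C$, we conclude that $v(x,T)=\lim_{j\to\infty}A_j\le C\bar A_1\le CW_0\le C\|v(\cdot,0)\|_{L^1(\Om)}$.
\end{proof}

\subsection{Failure of the linear estimate for \texorpdfstring{$d\le1$}{d at most 1}}

If $d\le1$, consumption taking place at a distance can raise $v$ at a point by much more than it lowers $U$ there. This effect can be repeated on many scales.

\begin{prop}\label{pr:sharp}
Let $d\in(0,1]$, $\sigma,M,T>0$ and $\xi>\sigma(1-d)$. Then there is no constant $C$ for which the conclusion of Theorem~\ref{th:lin} holds.
\end{prop}
\begin{proof}
Fix $x_0\in\Om$ and put $z_0=(x_0,T)$. If $v$ solves \eqref{veq} with $v(\cdot,0)\equiv1$, then $(\partial_t-\Delta)\ln v\ge-\xi\Delta U-\sigma F-\frac{\xi^2}4|\nabla U|^2$. Thus $\ln v(z_0)\ge\mathcal L(U)-\frac{\xi^2}4\mathcal Q(U)$, where
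\[
\mathcal L(U)=-\int_0^T\io p_{T-s}(x_0,y)(\xi\Delta U+\sigma F),\qquad\mathcal Q(U)=\int_0^T\io p_{T-s}(x_0,y)|\nabla U|^2.
\]
Define $\mathcal N_\tau=\frac\xi{1-d}(G_\tau-G_{d\tau})-\sigma G_\tau$ if $d<1$, and $\mathcal N_\tau=\xi\tau\Delta G_\tau-\sigma G_\tau$ if $d=1$. In both cases $\mathcal N_\tau(y)/G_{d\tau}(y)\to\infty$ as $|y|^2/\tau\to\infty$. Given $\Lambda>0$, we can therefore choose $0\le f\in C_c^\infty(\R^n\times(-\infty,0))$ with
\[
\iint f(y,s)G_{d|s|}(y)=1\qquad\text{and}\qquad\iint f(y,s)\mathcal N_{|s|}(y)>\Lambda.
\]
For small $r>0$ let $F_r(x,t)=r^{-2}f\big(\frac{x-x_0}r,\frac{t-T}{r^2}\big)$ and $U_r(\cdot,t)=-\int_{-T}^tP_{d(t-s)}F_r(\cdot,s)\dd s$. Near $x_0$, the difference $p_\tau(x_0,\cdot)-G_\tau(x_0-\cdot)$ is smooth up to $\tau=0$. Using the semigroup property and $\Delta G_\tau=\partial_\tau G_\tau$, we find that, as $r\searrow0$,
\[
U_r(z_0)\to-1\qquad\text{and}\qquad\mathcal L(U_r)\to\iint f(y,s)\mathcal N_{|s|}(y).
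\]
With a constant $C_f$ depending on $f$, we have $|U_r|+r|\nabla U_r|\le C_f$, and $U_r=0$ for $t<T-C_fr^2$. Also $U_r\to0$ uniformly outside each neighbourhood of $z_0$. Enlarging $C_f$, we obtain $\mathcal Q(U_r)\le C_f$ and $\limsup_{r\searrow0}\mathcal Q(U+U_r)\le\mathcal Q(U)+C_f$ for each smooth $U$.

Let $J\ge C_f$ be an integer and $O_0=\Ombar\times[-T,T]$. We successively choose small radii $r_i$ and neighbourhoods $O_i\subset O_{i-1}$ of $z_0$, for $i=1,\dots,J$, such that
\[
\mathcal L(U_{r_i})\ge\Lambda,\qquad|U_{r_i}|\le2\ \text{ outside }O_{i-1}\setminus O_i,\qquad\mathcal Q(U_{r_1}+\dots+U_{r_i})\le i(C_f+1).
\]
The sets $O_{i-1}\setminus O_i$ are disjoint, so $U=\frac M{3J}\sum_iU_{r_i}$ satisfies $|U|\le M$. Moreover, $F\ge0$ and
\[
\ln v(z_0)\ge\frac{M\Lambda}3-\frac{\xi^2M^2(C_f+1)}{36J}.
\]
Taking first $\Lambda$ and then $J$ large makes $v(z_0)$ arbitrarily large, while $\|v(\cdot,0)\|_{L^1(\Om)}=|\Om|$.
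\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

It remains to identify $F$ and $\sigma$ in \eqref{system}. The species which consume the prey also reduce the predator, and this supplies the absorption.

\begin{lem}\label{lm:v}
Assume \eqref{params}, \eqref{init} and $d_1>d_2$. For each $\tau\in(0,1]$ there is $C>0$, independent of the initial data, such that $v(\cdot,t)\le C$ for $\tau\le t<\tmax$.
\end{lem}
\begin{proof}
By Lemma~\ref{lm:basic} there is $M_0$, independent of the data, such that $u\le M_0$ and $\io v\le M_0$ for times in $[\frac\tau2,\tmax)$. Fix $t_1\in[\tau,\tmax)$. On $\Ombar\times[t_1-\frac\tau2,t_1]$ put
\[
U=u+\lambda_1M_0(t_1-t),\qquad F=u(\mu_1u+a_1v+a_2w)+\lambda_1(M_0-u).
\]
Then $|U|\le(1+\lambda_1)M_0$, $\nabla U=\nabla u$ and $d_1\Delta U-U_t=F\ge0$. With $\sigma=M_0^{-1}\min\{\mu_2/a_1,a_3/a_2\}$ we have
\[
\sigma F\le\mu_2v+a_3w+\sigma(\mu_1M_0^2+\lambda_1M_0).
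\]
Hence $\tilde v=e^{\Lambda(t_1-t)}v$, with $\Lambda=\lambda_2+b_1M_0+\sigma(\mu_1M_0^2+\lambda_1M_0)$, satisfies
\[
\tilde v_t\le d_2\Delta\tilde v-\xi\nabla\cdot(\tilde v\nabla U)-\sigma F\tilde v.
\]
In the time variable $d_2(t-t_1+\frac\tau4)$, Theorem~\ref{th:lin} applies with $d=d_1/d_2$, $T=d_2\tau/4$ and $\xi/d_2$ in place of $\xi$. It gives $v(\cdot,t_1)\le C\io\tilde v(\cdot,t_1-\frac\tau4)\le Ce^\Lambda M_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lm:v} and continuity near $t=0$, $v$ is bounded in $\Om\times(0,\tmax)$. Theorem~\ref{th:crit} shows that the solution from Lemma~\ref{lm:local} is global and bounded. For $\tau\in(0,1]$, Lemmas~\ref{lm:basic} and~\ref{lm:v} bound $u$ and $v$ on $[\frac\tau2,\infty)$ independently of the data. Lemma~\ref{lm:w} then does the same for $w$ on $[\tau,\infty)$.
\end{proof}

\end{document}
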